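\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Zn{\mathbb Z_n}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\CA{\mathcal A}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\vdisc{vdisc}
\DeclareMathOperator\ord{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\begin{document}
\title[The minimal order of modular discrepancy]{The Minimal Order of Discrepancy in Modular Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Xu and Zhou proved that the discrepancy of arithmetic progressions in $\Zn$ is within a factor $n^{o(1)}$ of $\min_{r|n}(n/r+\sqrt r)$, a quantity which is always at least $n^{1/3}$, and asked for its order of magnitude. We show that the discrepancy can be much smaller than $n^{1/3}$. Its minimal order is
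\[n^{1/3}\exp\left(-\left(\tfrac1{18}\log\tfrac{27}4+o(1)\right)\tfrac{\log n}{\log\log n}\right),\]
and this is attained by the primorials. We also show that their question has no answer in terms of the approximate sizes of the divisors of $n$. On the other hand, we answer it when $n$ has a bounded number of distinct prime factors, and we answer its analogue for colorings by unit vectors for every $n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\CA$ be a family of subsets of a finite set. A coloring $\chi$ assigns $1$ or $-1$ to each element of the ground set, and we write $\chi(A)=\sum_{x\in A}\chi(x)$. The discrepancy of $\CA$ is
\[\disc(\CA):=\min_\chi\max_{A\in\CA}|\chi(A)|.\]
We refer to \cite{Mat} for an introduction to the subject.

Arithmetic progressions are among its oldest examples. Roth \cite{Roth} showed that the progressions in $[n]:=\{1,\dots,n\}$ have discrepancy $\Omega(n^{1/4})$. Beck \cite{Beck} matched this bound up to logarithmic factors, and Matou\v sek and Spencer \cite{MS} matched it up to a constant factor. Higher-dimensional versions are studied in \cite{FXZ2,LN}.

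We consider the modular problem. Let $\CA_n$ be the family of sets $\{a+tb:0\le t<\ell\}$ with $a,b\in\Zn$ and $\ell\le n/\gcd(b,n)$. Hebbinghaus and Srivastav \cite{HS} proved that $\disc(\CA_p)=\Omega(\sqrt p)$ for prime $p$. General moduli were treated by Fox, Xu and Zhou \cite{FXZ}. Write $d(n)$ for the number of divisors of $n$ and $\omega(n)$ for the number of its distinct prime factors, and put
\[M(n):=\min_{r|n}\left(\frac nr+\sqrt r\right).\]
By \cite[Theorem 1.1]{FXZ}, there is an absolute constant $c$ such that
\begin{equation}\label{eq:FXZ}
\frac{M(n)}{8\sqrt{d(n)}}\le\disc(\CA_n)\le c\,2^{\omega(n)}M(n).
\end{equation}
They obtained $\disc(\CA_n)=\Theta(M(n))$ when $d(n)$ is bounded and when $n$ is a prime power, and they asked for the order of magnitude of $\disc(\CA_n)$ for all $n$ \cite[Problem 5.1]{FXZ}.

The quantity $M(n)$ comes from colorings of period $r$. Such a coloring is constant on progressions of length $n/r$, and a well-chosen one has sums of size about $\sqrt r$ inside a period. Since $M(n)\ge n^{1/3}$, the upper bound in \eqref{eq:FXZ} never goes below the order $n^{1/3}$. It would be natural to guess that $M(n)$ is always the right answer. Our main theorem shows that it is not, and determines how small the discrepancy can be.

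\begin{theorem}\label{thm:min}
Let $c_*=\frac1{18}\log\frac{27}{4}=0.106\ldots$. As $n\to\infty$,
\[\disc(\CA_n)\ge n^{1/3}\exp\left(-(c_*+o(1))\frac{\log n}{\log\log n}\right).\]
Equality holds along every sequence of integers with $\omega(n)=(1+o(1))\frac{\log n}{\log\log n}$.
\end{theorem}

For example, if $n$ is the product of the first $k$ primes, then
\[\disc(\CA_n)=n^{1/3}\left(\frac4{27}\right)^{k/18+o(k)}.\]
Equality also holds for $n=\operatorname{lcm}(1,\dots,k)$.

One might next look for a better formula involving the divisors of $n$. The following theorem shows that their approximate sizes do not contain enough information.

\begin{theorem}\label{thm:sizes}
For every $\delta>0$ there are pairs of integers $n,n'$, with $n'$ squarefree and $d(n)=d(n')$ arbitrarily large, such that the following holds. For every $i$, the $i$-th smallest divisors of $n$ and $n'$ are within a factor $1+\delta$ of each other, and yet
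\[\disc(\CA_{n'})\le d(n')^{-\frac12+\delta}\cdot\min\big(\disc(\CA_n),\,M(n')\big).\]
\end{theorem}

In particular, the exponent of $d(n)$ in the lower bound of \eqref{eq:FXZ} is best possible. Moreover, any upper and lower bounds which are stable under small perturbations of the divisors must sometimes differ by a factor $d(n)^{1/2-o(1)}$.

Both theorems use integers with many distinct prime factors, and this is necessary.

\begin{theorem}\label{thm:omega}
For every $n\ge2$,
\[\disc(\CA_n)\ge\frac{M(n)}{10\,\omega(n)^2\,2^{\omega(n)}}.\]
Hence $\disc(\CA_n)=\Theta(M(n))$ whenever $\omega(n)$ is bounded.
\end{theorem}

By Theorem~\ref{thm:sizes}, the dependence on $\omega(n)$ has to be exponential.

Finally, one can color with unit vectors in a Hilbert space, as in Tao's work \cite{Tao} on the Erd\H os discrepancy problem. Let $\vdisc(\CA_n)$ be the infimum of $\max_{A\in\CA_n}\|\chi(A)\|$ over all such colorings, so that $\vdisc(\CA_n)\le\disc(\CA_n)$. In this setting we solve the problem for every $n$.

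\begin{theorem}\label{thm:vector}
For every positive integer $n$ we have $\frac18V(n)\le\vdisc(\CA_n)\le2V(n)$, where $\phi$ is Euler's function and
\[V(n):=\min_{y\ge1}\Bigg(\sqrt y+n\bigg(\sum_{q|n:\ q^2/\phi(q)\le y}q^2\bigg)^{-1/2}\Bigg).\]
\end{theorem}

\begin{remark}
If $n$ is a power of $10$, then Theorems~\ref{thm:omega} and \ref{thm:vector} give
\[\disc(\CA_n)=\Theta(n^{1/3})\qquad\text{and}\qquad\vdisc(\CA_n)=\Theta\big(n^{1/3}(\log n)^{-1/6}\big).\]
Second moment arguments like those of \cite{Roth,FXZ} also apply to vectors (see \cite{Lov}), so they cannot prove Theorem~\ref{thm:omega}. Our proof uses the fact that the colors are integers.
\end{remark}

Here is the idea behind the upper bounds. Suppose that $n$ has $\Delta$ divisors close to $r$. Consider a sum of $\Delta$ functions of size $\Delta^{-1/2}$ which have these divisors as their periods. If the summands behave independently, then the cost $\sqrt r$ is unchanged, while the cost $n/r$ drops to $n/(r\sqrt\Delta)$. Balancing the two gives $n^{1/3}\Delta^{-1/6}$. For a primorial with $k$ prime factors, $\Delta$ is roughly $\binom k{k/3}$, and this explains the constant $c_*$. The difficulty is to make such a sum take only the values $\pm1$, without losing a factor exponential in $k$.

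\begin{notations}
We write $e(\theta)=e^{2\pi i\theta}$ and $H(\beta)=-\beta\log_2\beta-(1-\beta)\log_2(1-\beta)$. Note that $2^{H(1/3)/6}=e^{c_*}$. The letter $c$ denotes an absolute constant which may change from line to line.

For a scalar-valued or vector-valued function $f$ on $\Zn$, let $\widehat f(\xi)=\frac1n\sum_xf(x)e(-\xi x/n)$. Norms and inner products of functions are taken with respect to the uniform probability measure. Let $\ord(\xi)$ be the additive order of $\xi$. For $q|n$, put
\[w_q(f):=\sum_{\xi:\ \ord(\xi)=q}\|\widehat f(\xi)\|^2.\]
A \emph{class} is a congruence class modulo a divisor of $n$. We write $E_qf(x)$ for the average of $f$ over the class of $x$ modulo $q$. The operator $E_q$ keeps exactly those frequencies whose order divides $q$.
\end{notations}

\subsection*{Organization}
Section~\ref{sec:boolean} constructs the Boolean functions on which our colorings are based. Section~\ref{sec:upper} contains the upper bounds in Theorems~\ref{thm:min} and \ref{thm:vector}, and deduces Theorem~\ref{thm:sizes} with the help of Theorem~\ref{thm:omega}. All lower bounds, including Theorem~\ref{thm:omega}, are proved in Section~\ref{sec:lower}. Section~\ref{sec:remarks} discusses what remains open.

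\section{Preparing for the Upper Bounds}\label{sec:boolean}
Consider the following function of four signs, a form of the one used by Ambainis \cite{Amb}:
\[\frac{z_1+z_2}2\,z_3+\frac{z_1-z_2}2\,z_4.\]
It takes the values $\pm1$. Each monomial involves two variables, but fixing any two variables leaves a bias of at most $1/2$. Two features are responsible. Each monomial omits one of $z_1,z_2$, and the product $z_1z_2$ decides which other variable is omitted.

We extend this example to $K$ variables, so that each monomial omits $\beta K$ of them and the bias is about $\binom K{\beta K}^{-1/2}$. This is the least value allowed by Parseval's identity. Piecing together characters on parallel affine subspaces is the Maiorana--McFarland method (see \cite{Carlet}). Pairs of variables such as $z_1,z_2$ are used in a similar way by Tarannikov \cite{Tar}.

Throughout this section, $\beta\in\{1/3,1/2\}$ and $m$ is a large multiple of $6$. We put
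\[h=\beta m,\qquad\rho=\lfloor mH(\beta)/2\rfloor-1,\qquad K=m^2,\qquad\kappa=(1-\beta)K.\]
Since $H(1/2)=1$ and $H(1/3)=0.918\ldots$, we have $h-1\le\rho\le2(h-1)$ and $2\rho<m$.

Let $U=\F_2^2$. The characters of $U^K$ are the functions $u\mapsto(-1)^{a\cdot u}$ with $a\in U^K$. The \emph{support} of a character of a product group is the set of coordinates on which it is nontrivial. For $F:U^K\to\R$ and $S\subseteq[K]$, let $F_S$ be the sum of the terms with support $S$ in the Fourier expansion of $F$.

A \emph{block} is a set $J$ of indices, together with a subspace $\Lambda_J\subseteq U$ and vectors $(a_i)_{i\in J}$ in $U$, such that each element of $\Lambda_J$ equals $a_i$ for exactly one $i\in J$. We use three kinds of blocks.
\begin{itemize}
\item In a \emph{pair}, $|J|=2$, $\Lambda_J$ is a line, and the $a_i$ are its two elements.
\item In a \emph{quadruple}, $|J|=4$, $\Lambda_J=U$, and the $a_i$ are its four elements.
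\item In a \emph{plain block}, $\Lambda_J=\{0\}$ and exactly one $a_i$ is zero.
\end{itemize}
A \emph{layout} $L$ is a partition of $[m]$ into $2(h-1)-\rho$ pairs, $\rho-(h-1)$ quadruples, and one plain block of size $m-2\rho$. Thus it has $h$ blocks. Let $a(L)=(a_i)_{i\in[m]}$. Let $C(L)\subseteq U^m$ be the space of vectors which are constant on each block $J$, with value in $\Lambda_J$. Then $\dim C(L)=\rho$. Each vector in $a(L)+C(L)$ has exactly one zero coordinate in every block, and is determined by its set of zero coordinates. We call these $2^\rho$ sets, each of size $h$, the \emph{zero sets} of $L$.

Fix a basis $z_1,\dots,z_\rho$ of $C(L)$, and let $\sigma_L(u)=(z_1\cdot u,\dots,z_\rho\cdot u)$. For $s\in\F_2^\rho$, expanding the indicator function gives
\begin{equation}\label{eq:round}
(-1)^{a(L)\cdot u}\,\mathbf 1[\sigma_L(u)=s]=2^{-\rho}\sum_{a\in a(L)+C(L)}\pm(-1)^{a\cdot u},
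\end{equation}
where the signs do not depend on $u$.

\begin{lemma}\label{lem:layouts}
There are layouts $(L_s)_{s\in\F_2^\rho}$ such that each subset of $[m]$ is a zero set of $L_s$ for at most $6m$ values of $s$.
\end{lemma}
\begin{proof}
Apply $2^\rho$ independent uniformly random permutations of $[m]$ to a fixed layout. For a given set of size $h$, the number of $s$ in question is a binomial random variable with mean $4^\rho/\binom mh$. This mean is at most $m$, because $\binom mh\ge2^{mH(\beta)}/(m+1)$. Hence the number exceeds $6m$ with probability at most $(e/6)^{6m}<2^{-m}$. A union bound finishes the proof.
\end{proof}

We now define $F:U^K\to\{1,-1\}$. Split $[K]$ into $m$ consecutive intervals of length $m$, called \emph{rounds}, and write $u=(u^1,\dots,u^m)$ accordingly. Set
\[s_0=0,\qquad s_t=\sigma_{L_{s_{t-1}}}(u^t),\qquad F(u)=\prod_{t=1}^m(-1)^{a(L_{s_{t-1}})\cdot u^t}.\]
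In words, the outcome of each round selects the layout for the next one.

For $\mathbf s=(s_1,\dots,s_m)$, let $\Phi_{\mathbf s}$ equal $F$ on the inputs which produce the outcomes $\mathbf s$, and zero elsewhere. Then $F=\sum_{\mathbf s}\Phi_{\mathbf s}$. The layouts $L_{s_0},\dots,L_{s_{m-1}}$ form a partition $\Pi_{\mathbf s}$ of $[K]$ into $\beta K$ blocks. Since $\Phi_{\mathbf s}$ is a product of $m$ functions of the form \eqref{eq:round}, we have the following description.
\begin{itemize}
\item[($*$)] The function $\Phi_{\mathbf s}$ is a combination of characters with distinct supports and coefficients $\pm2^{-\rho m}$. Each support omits exactly one index from every block of $\Pi_{\mathbf s}$, and so has size $\kappa$.
\end{itemize}

\begin{lemma}\label{lem:flat}
We have $F_S=0$ unless $|S|=\kappa$. For every $S$,
\[\|F_S\|_\infty\le\varepsilon:=(6m\,2^{-\rho})^{m-1}=2^{-H(\beta)K/2+O(m\log m)}.\]
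\end{lemma}
\begin{proof}
The first statement follows from ($*$). Suppose that $S$ occurs as a support in $\Phi_{\mathbf s}$. Then for each $t$, the indices of round $t$ outside $S$ form a zero set of $L_{s_{t-1}}$. By Lemma~\ref{lem:layouts}, there are at most $6m$ possibilities for each of $s_1,\dots,s_{m-1}$. There are $2^\rho$ possibilities for $s_m$. Each such $\mathbf s$ contributes to $F_S$ one term of absolute value $2^{-\rho m}$.
\end{proof}

In Section~\ref{sec:upper}, each variable will be read off from a residue modulo an odd prime. The residues cannot be divided equally among the values of the variable, so a few are left over. Losing even a constant factor per prime on these residues would change the constant in Theorem~\ref{thm:min}. The next lemma is designed to avoid such a loss.

Let $\Omega=U\times U$, so that the $i$-th variable is now a pair $(u_i,v_i)$. For $Z\subseteq[K]$, let $F|_Z$ be the function on $\Omega^{[K]\setminus Z}$ obtained from $F$ by setting $u_i=0$ for $i\in Z$. It does not depend on the $v_i$.

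\begin{lemma}\label{lem:blank}
There are functions $F^Z:\Omega^{[K]\setminus Z}\to\{1,-1\}$, for $Z\subseteq[K]$, with the following properties.
\begin{enumerate}
\item[(i)] If $|Z|\le1$, then $F^Z=F|_Z$.
\item[(ii)] Every character appearing in $F^Z-F|_Z$ has support of size at most $\kappa-1$.
\item[(iii)] If $|Z|\ge2$, then every character appearing in $F^Z$ has support of size at least $\kappa-|Z|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|Z|\le1$ we take (i) as the definition. Otherwise let $i<j$ be the two smallest elements of $Z$. The rounds before that of $i$ contain no element of $Z$. Their inputs determine the layout used in the round of $i$. Let $J$ be the block of this layout containing $i$. We define $F^Z$ by evaluating $F$ with
\begin{equation}\label{eq:subst}
u_j=\sum_{l\in J\setminus Z}v_l\qquad\text{and}\qquad u_l=0\quad\text{for }l\in Z\setminus\{j\}.
\end{equation}
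Clearly $F^Z$ takes the values $\pm1$.

Let $J_{\mathbf s}$ be the block of $\Pi_{\mathbf s}$ containing $i$. Let $\Phi^Z_{\mathbf s}$ be obtained from $\Phi_{\mathbf s}$ by the substitution \eqref{eq:subst}, with the fixed block $J_{\mathbf s}$ in place of $J$. If $\mathbf s$ agrees with the actual outcomes of the rounds before that of $i$, then $J_{\mathbf s}=J$. If it does not, then $\Phi_{\mathbf s}$ vanishes whatever $u_j$ is. Therefore $F^Z=\sum_{\mathbf s}\Phi_{\mathbf s}^Z$.

Consider a term of $\Phi_{\mathbf s}$ with support $S$. If $j\notin S$, then it makes the same contribution to $F^Z$ and to $F|_Z$. This contribution has support $S\setminus Z$, of size at least $\kappa-|Z|+1$.

If $j\in S$, then its contribution to $F|_Z$ has support $S\setminus Z$, of size at most $\kappa-1$. Its contribution to $F^Z$ depends nontrivially on $v_l$ for each $l\in J_{\mathbf s}\setminus Z$, and has support $(S\cup J_{\mathbf s})\setminus Z$. By ($*$), the set $S\cup J_{\mathbf s}$ has size $\kappa+1$. It contains both $i$ and $j$, so
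\[\kappa-|Z|+1\le|(S\cup J_{\mathbf s})\setminus Z|\le\kappa-1.\]
The two cases together give (ii) and (iii).
\end{proof}

\section{Upper Bounds}\label{sec:upper}
We measure a function $f:\Zn\to\R$ by three parameters:
\[B(f):=\max_{X\text{ a class}}|f(X)|,\qquad Q(f):=\sum_{q|n}q\,w_q(f),\qquad W(f):=\sum_{q|n}q\max_{\ord(\xi)=q}|\widehat f(\xi)|.\]
The first two correspond to the terms $n/r$ and $\sqrt r$ in $M(n)$, with $Q(f)$ in the role of $r$. The third only serves to give a crude bound valid for all progressions.

Each of $B$, $\sqrt Q$ and $W$ satisfies the triangle inequality. They are also multiplicative. Indeed, let $r$ and $r'$ be coprime and identify $\Z_{rr'}$ with $\Z_r\times\Z_{r'}$. Classes are products of classes, and orders of frequencies multiply. So each parameter of the tensor product $f(x)f'(x')$ is the product of the corresponding parameters of $f$ and $f'$.

The upper bounds rest on two lemmas. The first turns the functions of Section~\ref{sec:boolean} into colorings with small parameters.

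\begin{lemma}\label{lem:gadget}
Let $\beta\in\{1/3,1/2\}$ and $\delta>0$. There are arbitrarily large multiples $K$ of $6$ such that the following holds for all sufficiently large $P$. If $r$ is a product of $K$ distinct primes in $[P,2^{1/K}P]$, then there is a coloring $f$ of $\Z_r$ with
\[B(f)\le2^{-(H(\beta)/2-\delta)K}\,r^\beta,\qquad Q(f)\le3r^{1-\beta},\qquad W(f)\le(\log P)^K\,r^{(1-\beta)/2}.\]
\end{lemma}

The second passes from these parameters to all progressions, at the price of enlarging the modulus.

\begin{lemma}\label{lem:transfer}
Let $n=n_0n_1n_2\ge3$, where $n_1$ is odd, squarefree and coprime to $n_0$. For every coloring $f$ of $\Z_{n_0}$,
\[\disc(\CA_n)\le2n_2B(f)+n_1+c\,2^{\omega(n_1)}(\log n)^2\left(\sqrt{n_1Q(f)}+W(f)\right).\]
\end{lemma}

We first derive the theorems from these lemmas.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:min} assuming Lemmas~\ref{lem:gadget} and \ref{lem:transfer}]
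Let $k=\omega(n)$. The hypothesis gives $\log n=(1+o(1))k\log k$. Call a prime factor of $n$ \emph{good} if it lies in $[k/\log k,k^2]$. At most $k/\log k$ prime factors lie below this range. Each good one contributes at least $(1-o(1))\log k$ to $\log n$, and each larger one contributes at least $2\log k$. So all but $o(k)$ of the prime factors are good.

Fix $0<\delta<1/10$ and write $H=H(1/3)$. Take $K$ from Lemma~\ref{lem:gadget} with $\beta=1/3$, so large that $3\le2^{\delta K}$. The good primes are covered by $O(K\log k)$ intervals $[P,2^{1/K}P]$ with $k/\log k\le P\le k^2$. For large $n$ we can therefore find $\lfloor(1-\delta)k/K\rfloor$ disjoint groups of $K$ good primes, each within one such interval. Let $n_0$ be the product of the primes in these groups.

We have $n_0\ge n^{1-\delta-o(1)}$, and the $(\delta+o(1))k$ unused good primes have product at least $n^{\delta-o(1)}$. In particular $n_0=n^{1-\delta+o(1)}$. Apply Lemma~\ref{lem:gadget} to each group, and let $f$ be the tensor product of the resulting colorings. For large $n$,
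\begin{gather*}
B(f)\le B_0:=2^{-(H/2-2\delta)k}n_0^{1/3},\qquad Q(f)\le Q_0:=2^{\delta k}n_0^{2/3},\\
W(f)\le(2\log k)^kn_0^{1/3}=n^{(1-\delta)/3+o(1)}.
\end{gather*}
Put
\[D:=(B_0Q_0\,n/n_0)^{1/3}=2^{-(H/6-\delta)k}\,n^{1/3}.\]
Then $D^2/Q_0=n^{2\delta/3+o(1)}$. Multiplying unused good primes together one at a time, we find a product $n_1$ of them with
\[D^2/Q_0\le n_1\le k^2D^2/Q_0.\]
Let $n_2=n/(n_0n_1)$. Then $n_2B_0\le D$ and $\sqrt{n_1Q_0}\le kD$. Both $n_1$ and $W(f)$ are at most $D$ for large $n$, and $\omega(n_1)\le(\delta+o(1))k$. Lemma~\ref{lem:transfer} now gives
\[\disc(\CA_n)\le2^{(\delta+o(1))k}D=2^{-(H/6-2\delta-o(1))k}\,n^{1/3}.\]
Since $\delta$ is arbitrary and $2^{H/6}=e^{c_*}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes} assuming Lemmas~\ref{lem:gadget} and \ref{lem:transfer} and Theorem~\ref{thm:omega}]
We may assume that $\delta<1/2$. Take $K$ from Lemma~\ref{lem:gadget} with $\beta=1/2$ and with $\delta/2$ in place of $\delta$. Fix a large integer $N$, let $T$ be the integer $K(2^N-1)/2$, and let $P\to\infty$. By the prime number theorem, there are distinct primes
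\[p=(1+o(1))P^{T-1/2}\qquad\text{and}\qquad p_{ij}=(1+o(1))P^{2^j}\quad(1\le i\le K,\ 0\le j<N).\]
Define
\[n=p\prod_{i=1}^Kp_{i0}^{2^N-1},\qquad n'=p\prod_{i=1}^K\prod_{j=0}^{N-1}p_{ij}.\]
Both numbers have $2^{KN+1}$ divisors. Writing the exponent of each $p_{i0}$ in binary gives a bijection between their divisors, under which corresponding divisors have ratio $1+o(1)$. The same then holds for the two sorted lists of divisors.

Both $n$ and $n'$ are $(1+o(1))P^{3T-1/2}$. Each divisor $r$ of either one is $(1+o(1))P^s$ for some $s\in\frac12\Z$. If $s\ge2T$, then $\sqrt r\ge(1-o(1))P^T$. If $s\le2T-\frac12$, then the complementary divisor is at least $(1-o(1))P^T$. So $M(n)$ and $M(n')$ are at least $(1-o(1))P^T$. As $\omega(n)=K+1$, Theorem~\ref{thm:omega} gives
\[\min\big(\disc(\CA_n),M(n')\big)\ge c_KP^T\]
for large $P$, where $c_K>0$ depends only on $K$.

Now apply Lemma~\ref{lem:gadget} to $p_{1j}\cdots p_{Kj}$ for each $j$, and take the tensor product. This is a coloring $f$ of $\Z_{n_0}$, where $n_0=n'/p=(1+o(1))P^{2T}$, and it satisfies
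\[B(f)\le(1+o(1))2^{-(1-\delta)KN/2}P^T,\qquad Q(f)\le P^{T+o(1)},\qquad W(f)\le P^{T/2+o(1)}.\]
Use Lemma~\ref{lem:transfer} with $n_1=p$ and $n_2=1$. All terms except the first are at most $P^{T-1/4+o(1)}$. Hence for large $P$,
\[\disc(\CA_{n'})\le3\cdot2^{-(1-\delta)KN/2}P^T.\]
This is at most $d(n')^{-1/2+\delta}c_KP^T$ once $N$ is large in terms of $K$ and $\delta$.
\end{proof}

We turn to the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $K=m^2$, and let $\kappa$, $\varepsilon$, $F$ and $F^Z$ be as in Section~\ref{sec:boolean}. By Lemma~\ref{lem:flat}, for large $m$ we have
\begin{equation}\label{eq:chooseK}
31(K+1)\varepsilon\le2^{-(H(\beta)/2-\delta)K}.
\end{equation}
Write $r=p_1\cdots p_K$ and identify $\Z_r$ with $\prod_i\Z_{p_i}$.

For each $p=p_i$, split $\Z_p$ into $\lfloor p/16\rfloor$ sets of size $16$ and at most $15$ further residues, which we call \emph{blank}. Label each set of size $16$ by an independent uniformly random bijection with $\Omega$, and give the blank residues the label $0$. Let $\psi:\Z_p\to\{1,-1\}$ be the composition of the labeling with a nontrivial character of $\Omega$. Apart from the blank residues, $p\,\widehat\psi(\xi)$ is a sum of at most $p$ independent bounded random variables with mean zero. By Hoeffding's inequality and a union bound, we can fix a labeling for which $|\widehat\psi(\xi)|\le c\sqrt{(\log p)/p}$ for all $\xi$ and all $15$ such functions $\psi$. Then
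\begin{equation}\label{eq:psi}
Q(\psi)\le p\qquad\text{and}\qquad W(\psi)\le c\sqrt{p\log p}.
\end{equation}

For $x\in\Z_r$, let $Z(x)$ be the set of $i$ such that $x_i$ is blank. Define $f(x)$ to be the value of $F^{Z(x)}$ at the labels of the other coordinates.

\smallskip
\emph{The bound on $B(f)$.} A class is given by a set $I\subseteq[K]$ and the values $(x_i)_{i\in I}$. Let $Z_1$ be the set of blank coordinates in $I$. Partition the class according to the set $Z_2$ of blank coordinates outside $I$, and write $Z=Z_1\cup Z_2$. The part corresponding to $Z_2$ has size at most
\[2\cdot15^{|Z_2|}P^{K-|I|-|Z_2|}.\]
On this part, the labels outside $I\cup Z_2$ are independent and exactly uniform. So the mean of $f$ on the part is the sum of those Fourier terms of $F^Z$ whose support lies in $I\setminus Z_1$, evaluated at the given labels.

The parts with $|I|+|Z_2|>\kappa$ have total size $O_K(P^{\beta K-1})$. Suppose that $|I|+|Z_2|\le\kappa$, that is, $|I\setminus Z_1|\le\kappa-|Z|$. If $|Z|\ge2$, then the mean is zero by Lemma~\ref{lem:blank}(iii). If $|Z|\le1$, then $F^Z=F|_Z$, and the terms which contribute come from the $F_S$ with $S\subseteq I\cup Z_2$. By Lemma~\ref{lem:flat}, the mean is then zero unless $|I\cup Z_2|=\kappa$, in which case it has absolute value at most $\varepsilon$. There are at most $K+1$ sets $Z_2$ of size at most one. Therefore
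\[B(f)\le30(K+1)\varepsilon P^{\beta K}+O_K(P^{\beta K-1}).\]
For large $P$, the required bound follows from \eqref{eq:chooseK} and $P^K\le r$.

\smallskip
\emph{The bounds on $Q(f)$ and $W(f)$.} Let $f_0$ be defined like $f$, but with $F|_Z$ in place of $F^Z$. Since blank residues have label $0$, the function $f_0$ is simply $F$ evaluated at the $u$-components of all the labels. By Lemma~\ref{lem:flat}, it is a sum of functions which each depend on $\kappa$ coordinates. All its frequencies thus have order at most $2P^\kappa$. As $f_0$ takes the values $\pm1$, we get $Q(f_0)\le2P^\kappa$. Expanding $F$ into characters and using \eqref{eq:psi}, we also get $W(f_0)=O_K((P\log P)^{\kappa/2})$.

Let $\iota_i$ be the indicator function of the blank residues modulo $p_i$. Then $Q(\iota_i)\le15$ and $W(\iota_i)\le16$, and
\[\mathbf 1[Z(x)=Z]=\sum_{Y\supseteq Z}(-1)^{|Y\setminus Z|}\prod_{i\in Y}\iota_i(x_i).\]
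Insert this into $f-f_0=\sum_Z\mathbf 1[Z(x)=Z]\,(F^Z-F|_Z)$, expand $F^Z-F|_Z$ into characters, and note that $\iota_i\psi=\iota_i$. We see that $f-f_0$ is a combination of $O_K(1)$ tensor products, with coefficients $O_K(1)$. Each factor is $1$, some $\iota_i$, or one of the functions $\psi$. By Lemma~\ref{lem:blank}(ii), each product has at most $\kappa-1$ factors of the last kind. Hence
\[Q(f-f_0)=O_K(P^{\kappa-1})\qquad\text{and}\qquad W(f-f_0)=O_K\big((P\log P)^{(\kappa-1)/2}\big).\]
For large $P$, the triangle inequality gives $Q(f)\le3P^\kappa$ and $W(f)\le(\log P)^KP^{\kappa/2}$. Since $P^\kappa\le r^{1-\beta}$, the proof is complete.
\end{proof}

For Lemma~\ref{lem:transfer} we need two standard estimates for the geometric sums $G_\ell(\theta):=\sum_{t=0}^{\ell-1}e(t\theta)$.

\begin{lemma}\label{lem:geom}
Let $q|n$, and let $b$ be an integer not divisible by $q$. For every $\ell$,
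\[\frac1{\phi(q)}\sum_{\ord(\xi)=q}|G_\ell(b\xi/n)|^2\le\frac{q^2}{\phi(q)}\qquad\text{and}\qquad\sum_{\ord(\xi)=q}|G_\ell(b\xi/n)|\le q(1+\log q).\]
\end{lemma}
\begin{proof}
Let $q'=q/\gcd(q,b)>1$. As $\xi$ runs over the elements of order $q$, the number $b\xi/n$ runs over the reduced fractions $a/q'$ modulo $1$. Each occurs $\phi(q)/\phi(q')\le q/q'$ times. For $1\le|a|\le q'/2$ we have $|G_\ell(a/q')|\le q'/(2|a|)$. So the first expression is at most
\[\frac{2}{\phi(q')}\sum_{a\ge1}\frac{q'^2}{4a^2}\le\frac{q'^2}{\phi(q')}\le\frac{q^2}{\phi(q)},\]
and the second is at most $q\sum_{1\le a\le q'/2}1/a$.
\end{proof}

The idea for Lemma~\ref{lem:transfer} is to place a random affine image of $f$ above each residue modulo $n_1$. The copies must be independent enough to give concentration on progressions, but they must cancel exactly on classes.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
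Let $r=n_0n_1$. Write the elements of $\Z_r$ as $(x,y)$, where $x\in\Z_{n_0}$ and $y=(y_p)_{p|n_1}\in\prod_{p|n_1}\Z_p$. For each $p|n_1$, choose $\eta_p:\Z_p\to\{1,-1\}$ with $\eta_p(-z)=-\eta_p(z)$ for $z\ne0$. Put $\eta(y)=\prod_p\eta_p(y_p)$.

Changing the signs of coordinates splits $\Z_{n_1}$ into orbits of size at most $2^{\omega(n_1)}$. For each orbit $O$, choose a unit $\lambda_O$ and an element $\tau_O$ of $\Z_{n_0}$, all uniformly and independently. Define
\begin{equation}\label{eq:chi}
\chi(x,y)=\eta(y)f(\lambda_Ox+\tau_O)\qquad\text{for }y\in O.
\end{equation}

A class of $\Z_r$ has the form $X\times Y$, where $X$ is a class of $\Z_{n_0}$ and $Y$ is obtained by fixing some of the $y_p$. The sum $f(\lambda_OX+\tau_O)$ depends on $y$ only through its orbit, and has absolute value at most $B(f)$. When we sum over a free coordinate $y_p$, all terms with $y_p\ne0$ cancel in pairs. Doing this for each free coordinate leaves a single $y$. Thus
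\begin{equation}\label{eq:Bchi}
B(\chi)\le B(f).
\end{equation}

Now fix a progression $A=\{a+tb:0\le t<\ell\}$ in $\Z_r$, where $b=(b_0,b_1)$ and $\ell\le\ord(b)$. Let $g=\gcd(b_0,n_0)$, and let $\nu$ be the order of $b_1$ in $\Z_{n_1}$. Write $f=E_gf+f'$, and let $\chi=\chi^0+\chi'$ be the corresponding decomposition of \eqref{eq:chi}.

On the class $a+\langle b\rangle$, the residue of $x$ modulo $g$ is constant. So the sequence $\chi^0(a+tb)$ has period $\nu\le n_1$, and it is bounded by $1$ in absolute value. Since $f'$ sums to zero on each class modulo $g$, the function $\chi'$ sums to zero on $a+\langle b\rangle$. By \eqref{eq:Bchi}, the mean of $\chi^0(a+tb)$ over a period therefore has absolute value at most $B(f)/\ord(b)$. It follows that
\begin{equation}\label{eq:chi0}
|\chi^0(A)|\le B(f)+n_1.
\end{equation}

For each $y$, let $S_y$ be the sum of $\chi'$ over the elements of $A$ with second coordinate $y$. Their first coordinates form a progression of difference $\nu b_0$, and $\gcd(\nu b_0,n_0)=g$. The function $f'$ consists of those Fourier terms of $f$ whose order does not divide $g$. The second bound of Lemma~\ref{lem:geom} thus gives
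\[|S_y|\le(1+\log n)W(f).\]
Averaging over $\tau_O$ shows that $\E S_y=0$. Averaging first over $\tau_O$ and then over $\lambda_O$, and using the first bound of Lemma~\ref{lem:geom}, we get
\[\E S_y^2\le\sum_{q|n_0}w_q(f)\frac{q^2}{\phi(q)}\le\frac n{\phi(n)}Q(f)\le c\,Q(f)\log n.\]

The sums $\sum_{y\in O}S_y$ are independent for different orbits. Each has absolute value at most $c\,2^{\omega(n_1)}W(f)\log n$, and their variances add up to at most $c\,2^{\omega(n_1)}n_1Q(f)\log n$. By Bernstein's inequality, with probability at least $1-n^{-4}$,
\begin{equation}\label{eq:chi1}
|\chi'(A)|\le c\,2^{\omega(n_1)}(\log n)^2\left(\sqrt{n_1Q(f)}+W(f)\right).
\end{equation}
There are at most $n^3$ choices of $a$, $b$ and $\ell\ge1$. So we can fix $\chi$ such that \eqref{eq:chi1} holds for all of them.

Finally we extend $\chi$ periodically to $\Zn$, as in \cite[Lemma 3.2]{FXZ}. A progression in $\Zn$ with difference $b$ has at most $n/\gcd(b,n)\le n_2r/\gcd(b,r)$ terms. Modulo $r$, it runs at most $n_2$ times through a full class and then through one progression. The lemma follows from \eqref{eq:Bchi}, \eqref{eq:chi0} and \eqref{eq:chi1}.
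\end{proof}

For vector colorings the superposition is easy, since different periods can use orthogonal directions.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:vector}]
Fix $y\ge1$. Let $\mathcal Q=\{q|n:q^2/\phi(q)\le y\}$ and $\Sigma=\sum_{q\in\mathcal Q}q^2$. Let $\chi(x)$ have one coordinate for each $\xi$ whose order $q$ lies in $\mathcal Q$, equal to $q\,e(\xi x/n)/\sqrt{\phi(q)\Sigma}$. This is a unit vector.

Let $A$ be a progression with difference $b$ and length $\ell\le n/g$, where $g=\gcd(b,n)$. We use $|G_\ell|\le n/g$ when $q|g$, and Lemma~\ref{lem:geom} otherwise. This gives
\[\|\chi(A)\|^2=\sum_{q\in\mathcal Q}\frac{q^2}{\phi(q)\Sigma}\sum_{\ord(\xi)=q}|G_\ell(b\xi/n)|^2\le\frac{n^2}\Sigma\sum_{q|g}\frac{q^2}{g^2}+y\le\frac{2n^2}\Sigma+y.\]
Taking square roots and minimizing over $y$, we obtain $\vdisc(\CA_n)\le2V(n)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
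We begin with two constraints on the Fourier transform of a coloring. They say that little mass lies on frequencies of small order, and little on frequencies of large order. The second is proved by Roth's averaging method \cite{Roth}, which is also the basis of the lower bounds in \cite{HS,FXZ}.

\begin{lemma}\label{lem:fourier}
Let $\chi$ be a coloring of $\Zn$ by unit vectors. Let $D=\max_{A\in\CA_n}\|\chi(A)\|$ and $w_q=w_q(\chi)$. Then for every $q|n$,
\begin{equation}\label{eq:small}
\sqrt{w_q}\le\|E_q\chi\|_\infty\le\frac{Dq}n.
\end{equation}
Moreover,
\begin{equation}\label{eq:large}
\sum_{q|n}\frac{q^2}{\phi(q)}w_q\le21D^2\qquad\text{and}\qquad\sum_{q|n:\ q^2/\phi(q)\le42D^2}w_q\ge\frac12.
\end{equation}
\end{lemma}
\begin{proof}
By Parseval's identity, $\sum_qw_q=1$ and $w_q\le\|E_q\chi\|_2^2$. A class modulo $q$ is a progression with $n/q$ terms, so \eqref{eq:small} follows.

Choose $a\in\Zn$, a unit $b\in\Zn$, and $\ell\in\{0,\dots,n-1\}$ uniformly and independently. Averaging over $a$ first, we have
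\[D^2\ge\E\bigg\|\sum_{t=0}^{\ell-1}\chi(a+tb)\bigg\|^2=\sum_\xi\|\widehat\chi(\xi)\|^2\,\E|G_\ell(b\xi/n)|^2.\]
If $\xi$ has order $q>1$, then $b\xi/n\equiv1/q\pmod1$ with probability $1/\phi(q)$. Also
\[\E|G_\ell(1/q)|^2=\frac{\E|1-e(\ell/q)|^2}{|1-e(1/q)|^2}=\frac2{|1-e(1/q)|^2}\ge\frac{q^2}{2\pi^2}.\]
Hence $\sum_{q>1}w_qq^2/\phi(q)\le2\pi^2D^2$. Adding $w_1\le1\le D^2$ gives the first part of \eqref{eq:large}. The second part follows by Markov's inequality.
\end{proof}

\begin{corollary}[Lower bound in Theorem~\ref{thm:vector}]
For every $n$, we have $\vdisc(\CA_n)\ge V(n)/8$.
\end{corollary}
\begin{proof}
In the setting of Lemma~\ref{lem:fourier}, take $y=42D^2$. By \eqref{eq:small} and \eqref{eq:large}, the sum of $q^2$ over the divisors with $q^2/\phi(q)\le y$ is at least $n^2/(2D^2)$. So $V(n)\le(\sqrt{42}+\sqrt2)D\le8D$.
\end{proof}

\begin{corollary}[Lower bound in Theorem~\ref{thm:min}]\label{cor:min}
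As $n\to\infty$,
\[\disc(\CA_n)\ge\vdisc(\CA_n)\ge n^{1/3}\exp\left(-(c_*+o(1))\frac{\log n}{\log\log n}\right).\]
\end{corollary}
\begin{proof}
Let $D$ be as in Lemma~\ref{lem:fourier}. We may assume that $D\le n^{1/3}$. Writing $s=n/q$ and using $q\le q^2/\phi(q)$, we obtain from \eqref{eq:small} and \eqref{eq:large} that
\[\frac12\le\sum_{s|n:\ s\ge n/(42D^2)}\frac{D^2}{s^2}.\]
Fix $\alpha\in(1/3,1/2)$, and let $\Delta$ be the number of divisors of $n$ up to $n^\alpha$. The terms with $s>n^\alpha$ contribute at most $d(n)n^{2/3-2\alpha}=o(1)$. Each of the other terms is at most $42^2D^6/n^2$. So for large $n$,
\begin{equation}\label{eq:Delta}
D^6\ge\frac{n^2}{4\cdot42^2\,\Delta}.
\end{equation}

We estimate $\Delta$ as in the usual proof of the maximal order of $d(n)$. Let $z=\log n/(\log\log n)^3$. The number of divisors composed of primes up to $z$ is at most
\[(1+\log_2n)^z=\exp\big(o(\log n/\log\log n)\big).\]
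Let $k=\lceil\log n/\log z\rceil=(1+o(1))\log n/\log\log n$. Counted with multiplicity, $n$ has at most $k$ prime factors larger than $z$, and a divisor up to $n^\alpha$ uses at most $\alpha k$ of them. These can be chosen in at most $\sum_{j\le\alpha k}\binom kj\le2^{H(\alpha)k}$ ways. Thus $\Delta\le2^{(H(\alpha)+o(1))k}$. Substituting this into \eqref{eq:Delta} and letting $\alpha$ decrease to $1/3$ proves the corollary.
\end{proof}

To prove Theorem~\ref{thm:omega}, we show that a two-coloring cannot have many small components whose periods do not divide one another, unless there are many primes. The next lemma is a robust version of the familiar fact that a Boolean function of degree $k$ has no nonzero Fourier coefficient smaller than $2^{-k}$ in absolute value (see \cite[Chapter 1]{OD}).

\begin{lemma}\label{lem:integer}
Let $\chi:\Zn\to\Z$ and $q|n$. Then
\[w_q(\chi)\le2^{\omega(q)}\,\|E_q\chi\|_\infty\sum_{q':\ q|q',\ q'|n}w_{q'}(\chi).\]
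\end{lemma}
\begin{proof}
For each prime $p|q$, let $p^{\gamma_p}$ and $p^{\alpha_p}$ be the exact powers of $p$ dividing $q$ and $n$. Let $\Gamma_p$ be the subgroup of $\Zn$ consisting of the multiples of $n/p^{\alpha_p-\gamma_p+1}$. The character $x\mapsto e(\xi x/n)$ is nontrivial on $\Gamma_p$ if and only if $p^{\gamma_p}$ divides $\ord(\xi)$.

Choose $t_p\in\Gamma_p$ uniformly and independently. Let $\psi$ be obtained from $\chi$ by applying the difference operator $f\mapsto f-f(\cdot+t_p)$ for each $p|q$. These operators commute with $E_q$, so $\|E_q\psi\|_\infty\le2^{\omega(q)}\|E_q\chi\|_\infty$. Since $\psi$ takes integer values, $\|\psi\|_1\le\|\psi\|_2^2$. Therefore
\begin{equation}\label{eq:integer}
\|E_q\psi\|_2^2=\langle\psi,E_q\psi\rangle\le2^{\omega(q)}\|E_q\chi\|_\infty\|\psi\|_2^2.
\end{equation}
The expectation of $|1-e(\xi t_p/n)|^2$ is $2$ if $p^{\gamma_p}$ divides $\ord(\xi)$, and $0$ otherwise. So $\E|\widehat\psi(\xi)|^2$ equals $2^{\omega(q)}|\widehat\chi(\xi)|^2$ if $q$ divides $\ord(\xi)$, and $0$ otherwise. It follows that
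\[\E\|E_q\psi\|_2^2=2^{\omega(q)}w_q(\chi)\qquad\text{and}\qquad\E\|\psi\|_2^2=2^{\omega(q)}\sum_{q':\ q|q',\ q'|n}w_{q'}(\chi).\]
Taking expectations in \eqref{eq:integer} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $\chi$ be a two-coloring attaining $D=\disc(\CA_n)$, and write $w_q=w_q(\chi)$. Put $k=\omega(n)$ and $R=42D^2$. Let $r$ be the largest divisor of $n$ which is at most $R$. By \eqref{eq:small}, \eqref{eq:large} and Lemma~\ref{lem:integer},
\begin{equation}\label{eq:swap}
\frac12\le\sum_{q|n:\ q\le R}w_q\le\frac{2^kD}n\sum_{q'|n}w_{q'}\sum_{q|q':\ q\le R}q.
\end{equation}

Fix $q'$, and consider the elements of $\{q|q':q\le R\}$ which are maximal under divisibility. If $q$ is one of them, then either $q=q'$, or $pq$ is a divisor of $q'$ larger than $R$ for some prime $p|n$. By passing to complementary divisors, we see that $q'$ has at most $q'/R$ divisors larger than $R$. So there are at most $1+kq'/R$ maximal elements. The sum of the divisors of each of them is at most
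\[r\prod_{p|n}\frac p{p-1}\le r\prod_{i=1}^k\frac{i+1}i=(k+1)r.\]
Hence the inner sum in \eqref{eq:swap} is at most $(k+1)r(1+kq'/R)$.

By \eqref{eq:large} we have $\sum_{q'}q'w_{q'}\le R/2$. So \eqref{eq:swap} gives $n/r\le(k+1)(k+2)2^kD$. Since $\sqrt r\le\sqrt R\le7D$, we conclude that
\[M(n)\le\frac nr+\sqrt r\le\big((k+1)(k+2)2^k+7\big)D\le10k^22^kD.\]
The last assertion of the theorem follows by combining this with the upper bound in \eqref{eq:FXZ}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
Theorem~\ref{thm:min} shows that $\disc(\CA_n)/M(n)$ can be arbitrarily small. It can also be arbitrarily large. Let $m$ be a fixed primorial and put $\lambda=m/\phi(m)$. Take primes $p\to\infty$ and $p'=(1+o(1))p^2/m$, and let $r=mp'$ and $n=rp$. Then $M(n)\le(2+o(1))p$.

Consider the definition of $V(n)$ for this $n$. If $y\ge\lambda^{1/3}r$, then the first term is $\Omega(\lambda^{1/6}p)$. Suppose that $y<\lambda^{1/3}r$. Each divisor $q$ in the sum is then either at most $mp$, or of the form $r/s$ with $s|m$. In the latter case $q^2/\phi(q)\ge\lambda r/s^2$, which forces $s\ge\lambda^{1/3}$. The sum is thus $O(r^2\lambda^{-1/3})$ for large $p$, and the second term is $\Omega(\lambda^{1/6}p)$. By Theorem~\ref{thm:vector}, $\disc(\CA_n)=\Omega(\lambda^{1/6}M(n))$, and $\lambda$ is unbounded as $m$ varies.

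For two-colorings and unbounded $\omega(n)$, we have not determined $\disc(\CA_n)$ up to a constant factor, so this case of the problem of Fox, Xu and Zhou remains open. By Theorem~\ref{thm:sizes}, an answer must use more than the approximate sizes of the divisors. The following is a more limited question.

\begin{problem}
Find the smallest $\theta$ such that $\disc(\CA_n)\ge2^{-(\theta+o(1))\omega(n)}M(n)$ as $\omega(n)\to\infty$.
\end{problem}

Theorems~\ref{thm:sizes} and \ref{thm:omega} give $1/2\le\theta\le1$. If $n$ is restricted to be squarefree, then the answer is $1/2$, by \eqref{eq:FXZ} and Theorem~\ref{thm:sizes}.

For primorials, Theorem~\ref{thm:min} and Corollary~\ref{cor:min} show that signs do as well as vectors up to a factor $2^{o(\omega(n))}$. We do not know whether any loss is needed.

\begin{problem}
Is $\disc(\CA_n)=O(V(n))$ when $n$ is a primorial?
\end{problem}

\end{document}
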